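\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand\PHI{\boldsymbol\Phi}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\fB{\mathfrak B}
\newcommand\Po{\mathrm{Po}}
\newcommand\BP{\mathrm{BP}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\asat{\alpha_{\mathrm{sat}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Replica symmetry breaking in the satisfiable phase of random $(2+p)$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\le2/5$ the satisfiability threshold of random $(2+p)$-SAT is determined by the $2$-clauses alone. It has been predicted since the 1990s that in this range the replica symmetric formula gives the number of satisfying assignments all the way up to the threshold, as it does for $2$-SAT. We disprove the prediction for every $0<p\le2/5$. The formula is correct at low densities, but on an interval of densities below the threshold it is too large by an exponential factor, and replica symmetry fails there at all low temperatures.
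\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Random $2$-SAT and random $3$-SAT behave very differently near their satisfiability thresholds. To find out where one type of behaviour gives way to the other, Monasson, Zecchina, Kirkpatrick, Selman and Troyansky~\cite{Nature,MZKST} studied random $(2+p)$-SAT, where a fraction $p$ of the clauses have length three and the rest have length two. Achlioptas, Kirousis, Kranakis and Krizanc~\cite{AKKK} proved that for $p\le 2/5$ the $3$-clauses have no effect on the threshold: the formula remains satisfiable until its $2$-clauses become critical.

The physics prediction goes further. According to \cite[Section~I]{MZKST}, for $p$ below a tricritical value of about $0.4$ the replica symmetric theory appears to be correct throughout the satisfiable phase and gives ``the typical number of solutions, as in the $K=2$ case''. Biroli, Monasson and Weigt~\cite{BMW} subsequently predicted a replica symmetry breaking transition inside the satisfiable phase of $3$-SAT. They conjectured that such a transition is tied to a discontinuous satisfiability transition, and that for $p<2/5$ the only transition is the one at the threshold. For $p=0$ the prediction about the number of solutions is a theorem of Achlioptas, Coja-Oghlan, Hahn-Klimroth, Lee, M\"uller, Penschuck and Zhou~\cite{2SAT}.

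We show that $p=0$ is the only value in $[0,2/5]$ for which the prediction is true. Near the threshold the $2$-clauses give the log-likelihood ratios of Belief Propagation heavy tails. A $3$-clause with one almost certainly false literal transmits correlations like a $2$-clause, and the tails are so heavy that any positive density of $3$-clauses destabilises the replica symmetric solution.

\subsection{The main result}
Let $0<p\le2/5$ and $\alpha>0$, and set
\[
\alpha_2=(1-p)\alpha,\qquad\alpha_3=p\alpha,\qquad\asat=1/(1-p).
\]
The random formula $\PHI=\PHI_n$ has variables $x_1,\dots,x_n$ and, for $k=2,3$, an independent $\Po(\alpha_kn)$ number of $k$-clauses. Each of these is an independent uniformly random disjunction of $k$ literals on distinct variables. Let $Z(\PHI)$ be the number of satisfying assignments. The theorem of \cite{AKKK} states that with high probability (w.h.p.) $Z(\PHI)\ge1$ if $\alpha<\asat$, and $Z(\PHI)=0$ if $\alpha>\asat$.

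The replica symmetric formula is expressed in terms of the clauses around one variable. A \emph{star} consists, for each $k\in\{2,3\}$ and $s\in\{\pm1\}$, of an independent $\Po(k\alpha_k/2)$ number of clauses of length $k$ and sign $s$. A clause of length $k$ has $k-1$ \emph{slots}, which represent its other literals. Each slot $i$ carries a value $\mu_i\in[0,1]$, to be thought of as the probability that the literal is false. For $\beta\in(0,\infty]$ put $\kappa=1-e^{-\beta}$ and
\begin{equation}\label{eqW}
\Pi^s=\prod_{a\text{ of sign }s}\Big(1-\kappa\prod_{i\in a}\mu_i\Big),\qquad W=\Pi^++\Pi^-,\qquad W_k=1-\kappa\mu_1\cdots\mu_k .
\end{equation}
The \emph{Bethe functional} of a probability measure $\pi$ on $[0,1]$ is
\[
\fB_{\alpha,\beta}(\pi)=\E\log W-\sum_{k=2}^3(k-1)\alpha_k\E\log W_k,
\]
where the $\mu_i$ are independent with distribution $\pi$.

Counting satisfying assignments corresponds to $\beta=\infty$. Call $\pi$ \emph{admissible} if it is concentrated on $(0,1)$ and $\E|\log(1-\mu_1\mu_2)|<\infty$. Then both $\E\log W_k$ are finite, so $\fB_{\alpha,\infty}(\pi)$ is well defined. Let $\fB^*_{\alpha,\infty}$ be the infimum of $\fB_{\alpha,\infty}$ over all admissible $\pi$. The replica symmetric prediction~\cite{MZ,MZKST} is that $n^{-1}\log Z(\PHI)$ converges to $\fB_{\alpha,\infty}(\pi)$ for a suitable stationary point $\pi$. Our main theorem rules out all choices of $\pi$ at once.

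\begin{theorem}\label{Thm_main}
For every $0<p\le2/5$ there exist $\alpha_0<\asat$ and $\delta>0$ such that for all $\alpha_0\le\alpha<\asat$,
\[
0\le\frac1n\log Z(\PHI)\le\fB^*_{\alpha,\infty}-\delta\qquad\text{w.h.p.}
\]
\end{theorem}

At lower densities the prediction is right.

\begin{theorem}\label{Thm_low}
If $0<p\le2/5$ and $0<\alpha<1/(1+2p)$, then $n^{-1}\log Z(\PHI)\to\fB^*_{\alpha,\infty}$ in probability.
\end{theorem}

Thus the infimum of the densities at which the formula fails lies in $[1/(1+2p),1/(1-p))$. It is strictly smaller than $\asat$ for every $0<p\le2/5$, and it tends to the $2$-SAT threshold as $p\to0$.

\subsection{Replica symmetry breaking}
Encode truth values by $\pm1$, and let $H(\sigma)$ be the number of clauses of $\PHI$ that the assignment $\sigma$ violates. For $0<\beta<\infty$ the partition function and the Boltzmann distribution are
\[
Z_\beta(\PHI)=\sum_{\sigma\in\{\pm1\}^n}e^{-\beta H(\sigma)},\qquad\mu_{\PHI,\beta}(\sigma)=e^{-\beta H(\sigma)}/Z_\beta(\PHI).
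\]
Set
\[
\phi(\alpha,\beta)=\limsup_{n\to\infty}\frac1n\E\log Z_\beta(\PHI),\qquad\fB^*_{\alpha,\beta}=\inf_\pi\fB_{\alpha,\beta}(\pi),
\]
where $\pi$ now ranges over all probability measures on $[0,1]$. As in \cite{CMR,pnas}, the model is called \emph{replica symmetric} if
\begin{equation}\label{eqRS}
\lim_{n\to\infty}\E\big|\mu_{\PHI,\beta}(\sigma_1=\sigma_2=1)-\mu_{\PHI,\beta}(\sigma_1=1)\,\mu_{\PHI,\beta}(\sigma_2=1)\big|=0.
\end{equation}

\begin{theorem}\label{Thm_RSB}
For every $0<p\le2/5$ there exist $\alpha_0<\asat$, $\beta_0<\infty$ and $\delta>0$ such that for all $\alpha_0\le\alpha\le\asat$ and $\beta_0\le\beta<\infty$ we have
\begin{equation}\label{eqgap}
\phi(\alpha,\beta)\le\fB^*_{\alpha,\beta}-\delta,
\end{equation}
and \eqref{eqRS} is false.
\end{theorem}

The gap $\delta$ does not depend on $\beta$. Hence the prediction also fails if one lets $\beta\to\infty$ after $n\to\infty$, as is done in the physics calculations.

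\subsection{Preliminaries and notation}
From now on $p\in(0,2/5]$ is fixed, $0<\alpha\le\asat$, and sums over $k$ range over $\{2,3\}$. Let
\[
b=\frac{3p}{4(1-p)}\in(0,1/2].
\]
Then $\alpha_2\le1$ and $3\alpha_3/4\le b$, with equality at $\alpha=\asat$. We use the functions
\[
g(x)=\log(1+e^x),\qquad\psi=g',\qquad K=g''=\psi(1-\psi),\qquad
U_\beta(x_1,\dots,x_j)=-\log\big(1-\kappa\psi(x_1)\cdots\psi(x_j)\big),
\]
and write $U=U_\infty$, so that $U(x)=g(x)$. They satisfy
\begin{align}
g(x)-g(-x)&=x,&0\le g(x)-\max\{x,0\}&\le\min\{\log2,e^{-|x|}\},\label{eqg}\\
0\le U_\beta(x_1,\dots,x_j)&\le g(\min_ix_i),&0\le\partial_iU_\beta(x_1,\dots,x_j)&\le\psi(x_i).\label{eqU}
\end{align}

Let $\BP_{\alpha,\beta}(\pi)$ be the distribution of $\Pi^+/W$, or equivalently of $\Pi^-/W$. We describe a value $\mu\in(0,1)$ by its \emph{field} $\eta\in\RR$, defined by $\mu=\psi(\eta)$, and we identify a distribution $\pi$ on $(0,1)$ with the distribution $\rho$ of the field. In these terms $\BP_{\alpha,\beta}(\rho)$ is the distribution of
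\begin{equation}\label{eqBP}
\log\frac{\Pi^+}{\Pi^-}=-\sum_as_au_a,\qquad u_a=U_\beta\big((\eta_i)_{i\in a}\big),
\end{equation}
where $s_a$ is the sign of clause $a$ and the $\eta_i$ are independent samples from $\rho$. We call $\rho$ an \emph{$(\alpha,\beta)$-fixed point} if $\BP_{\alpha,\beta}(\rho)=\rho$. Fixed points are symmetric. Throughout, $\eta,\eta',\eta_0,\eta_1,\dots$ are independent samples from $\rho$, and $F(t)=\pr[|\eta|>t]$.

The clauses of a star, marked with their signs and slot values, form a Poisson process. We use the Mecke equations and the Poincar\'e inequality for such processes~\cite{LP}, together with the following consequence of \eqref{eqW}.

\begin{fact}\label{Fact_cavity}
Adding a clause with sign $s$ and slot values $\mu_1,\dots,\mu_{k-1}$ to a star multiplies $W$ by $1-\kappa\mu_0\mu_1\cdots\mu_{k-1}$, where $\mu_0=\Pi^s/W$ has distribution $\BP_{\alpha,\beta}(\pi)$.
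\end{fact}

\section{Overview}\label{Sec_overview}

We prove Theorem~\ref{Thm_RSB} in four steps and then deduce Theorem~\ref{Thm_main}. The argument requires neither an explicit solution of the fixed point equation nor its uniqueness. Theorem~\ref{Thm_low} is proved in Section~\ref{Sec_low}.

\subsection{Step 1: the tails of a minimiser}
We begin with a tail bound that is uniform in the density and the temperature.

\begin{proposition}\label{Prop_tail}
There is $C=C(p)$ such that the following holds for all $0<\alpha\le\asat$ and $0<\beta<\infty$. The functional $\fB_{\alpha,\beta}$ attains its infimum, and every minimiser is an $(\alpha,\beta)$-fixed point that satisfies
\begin{equation}\label{eqtail}
F(t)\le Ct^{-1+3b/2}\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

In particular the minimisers are tight, which will allow us to pass to the limit $\alpha\to\asat$, $\beta\to\infty$.

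\subsection{Step 2: instability at the threshold}
Let $\rho$ be an $(\asat,\infty)$-fixed point. For a finite symmetric measure $\xi$ on $\RR$ define another finite symmetric measure $T\xi$ by requiring that for all bounded even measurable $\varphi$,
\begin{equation}\label{eqT}
\int\varphi\dd T\xi=2\alpha_2\int\psi(x)^2\varphi(g(x))\,\xi(\mathrm dx)+6\alpha_3\int\E\big[(\partial_1U(x,\eta))^2\varphi(U(x,\eta))\big]\,\xi(\mathrm dx).
\end{equation}
Here $2\alpha_2=2$ and $6\alpha_3=8b$. Informally, if $\xi$ records the variances of small perturbations of the fields, then $T\xi$ records the variances of the resulting messages $u_a$, and the convolution $\rho*T\xi$ records those of the new fields. We compare the two generations by means of
\[
[\xi,\xi']=6\iint K(x-y)^2\,\xi(\mathrm dx)\,\xi'(\mathrm dy),\qquad Q(\xi)=[T\xi,\rho*T\xi]-[T\xi,\xi].
\]
Call $\rho$ \emph{unstable} if $Q(h\rho)>0$ for some even continuous $h:\RR\to[0,1]$, where $h\rho$ is the measure with density $h$ with respect to $\rho$.

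\begin{proposition}\label{Prop_unstable}
Every $(\asat,\infty)$-fixed point that satisfies \eqref{eqtail} is unstable.
\end{proposition}

The proof shows that stability would force $\int_0^\infty e^{-\lambda t}F(t)\dd t$ to grow at least like $\lambda^{-2b+o(1)}$ as $\lambda\to0$. But \eqref{eqtail} only allows growth of order $\lambda^{-3b/2}$.

\subsection{Step 3: interpolation}
Next we turn an unstable direction into an upper bound that is strictly better than the Bethe functional. The improvement persists at nearby parameters.

\begin{proposition}\label{Prop_gain}
Let $\rho$ be an unstable $(\asat,\infty)$-fixed point. If $\alpha^{(j)}\to\asat$, if the $\beta_j$ are finite and tend to infinity, and if $\rho_j\to\rho$ weakly on $\RR$, then
\[
\limsup_{j\to\infty}\ \big(\phi(\alpha^{(j)},\beta_j)-\fB_{\alpha^{(j)},\beta_j}(\rho_j)\big)<0.
\]
\end{proposition}

\subsection{Step 4: the Aizenman--Sims--Starr scheme}
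Finally, a standard argument shows that replica symmetry leaves no room for such an improvement.

\begin{proposition}\label{Prop_ASS}
If $\beta<\infty$ and \eqref{eqRS} holds, then $n^{-1}\E\log Z_\beta(\PHI)\to\fB^*_{\alpha,\beta}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_RSB}]
Suppose that no $\alpha_0,\beta_0,\delta$ make \eqref{eqgap} true. Then there are $\alpha^{(j)}\le\asat$ with $\alpha^{(j)}\to\asat$ and finite $\beta_j\to\infty$ such that $\phi(\alpha^{(j)},\beta_j)>\fB^*_{\alpha^{(j)},\beta_j}-1/j$. Let $\rho_j$ be corresponding minimisers. By Proposition~\ref{Prop_tail} a subsequence converges weakly to a probability measure $\rho$ on $\RR$ that satisfies \eqref{eqtail}. Since $U_\beta$ is jointly continuous in $\kappa\in[0,1]$ and the fields, we may pass to the limit in \eqref{eqBP}. Hence $\rho$ is an $(\asat,\infty)$-fixed point. It is unstable by Proposition~\ref{Prop_unstable}, and Proposition~\ref{Prop_gain} yields a contradiction. This proves \eqref{eqgap}, and Proposition~\ref{Prop_ASS} then rules out \eqref{eqRS}.
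\end{proof}

To return to satisfying assignments we need two observations. Adding a clause changes $\log Z_\beta$ by at most $\beta$, so the Poincar\'e inequality gives
\begin{equation}\label{eqvar}
\operatorname{Var}(\log Z_\beta(\PHI))\le\alpha\beta^2n.
\end{equation}
Suppose that $\alpha<\asat$. Since $1\le Z(\PHI)\le Z_\beta(\PHI)$ w.h.p., the decreasing limit $\phi_\infty(\alpha)=\lim_{\beta\to\infty}\phi(\alpha,\beta)$ is non-negative, and for every $\eps>0$,
\begin{equation}\label{equpper}
0\le n^{-1}\log Z(\PHI)\le\phi_\infty(\alpha)+\eps\qquad\text{w.h.p.}
\end{equation}
Secondly, for admissible $\pi$ monotone convergence, applied to each term, gives $\fB_{\alpha,\beta}(\pi)\to\fB_{\alpha,\infty}(\pi)$. Therefore
\begin{equation}\label{eqBlim}
\limsup_{\beta\to\infty}\fB^*_{\alpha,\beta}\le\fB^*_{\alpha,\infty}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By \eqref{eqgap} and \eqref{eqBlim} we have $\phi_\infty(\alpha)\le\fB^*_{\alpha,\infty}-\delta$. Now \eqref{equpper} gives the assertion with $\delta/2$ in place of $\delta$.
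\end{proof}

\section{Discussion}

For random $2$-SAT, the replica symmetric formula and replica symmetry hold throughout the satisfiable phase~\cite{2SAT}. For random $k$-SAT the formula was proved in the Gibbs uniqueness regime by Montanari and Shah~\cite{MS} at positive temperature and by Chatterjee et al.~\cite{CCG} for hard constraints. Theorem~\ref{Thm_low} belongs to this line of work. Its proof uses the extremal boundary conditions and the contraction of log-likelihood ratios from \cite{2SAT}, including the observation that random signs halve the contraction coefficient. The identity behind that observation, $g(x)-g(-x)=x$, also underlies Lemma~\ref{Lem_mean}, where we use it at the density at which the contraction is lost.

The closest precedents for Theorems~\ref{Thm_main} and~\ref{Thm_RSB} concern $k$-SAT with large $k$. Coja-Oghlan, M\"uller and Ravelomanana~\cite{CMR} proved that \eqref{eqRS} fails at low temperature near the threshold. They compare an interpolation bound with a lower bound that is conditional on \eqref{eqRS}, and Steps~3 and~4 follow the same plan. He, Li and Yang~\cite{HLY} recently located the condensation threshold for hard constraints and large $k$. Both papers rely on large-$k$ estimates, and neither covers mixtures of $2$-clauses and $3$-clauses.

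Instability in our sense is a form of the Kesten--Stigum and de Almeida--Thouless conditions~\cite{AT,KS}. Lemma~\ref{Lem_interpolation} is the bound of Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}; we include a proof because our clause lengths are mixed. Perturbing such a bound near Parisi parameter one is an idea of Toninelli~\cite{Ton} for the Sherrington--Kirkpatrick model, and the derivative in that parameter is, up to sign, the complexity of \cite{pnas}. Bartha, Sun and Zhang~\cite{BSZ} carried out a perturbation argument of this kind on sparse regular graphs. The main new ingredients here are the tail bound of Step~1 and the proof of instability in Step~2. The latter amounts to violating a Hardy-type inequality for the random walk with step distribution $\rho$, with a potential of about $2bF(|x|)$ that comes from the $3$-clauses.

The Unit Clause algorithm finds a satisfying assignment with probability bounded away from zero at every fixed $\alpha<\asat$~\cite{AKKK}. So the phase that we exhibit is no obstacle to finding solutions.

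We leave two questions open. Our argument uses compactness and gives no explicit value of $\alpha_0$, and it would be interesting to determine the width of the new phase as $p\to0$. Moreover, while Theorem~\ref{Thm_main} concerns hard constraints, we prove the failure of \eqref{eqRS} only for large finite $\beta$, and not for the uniform distribution on satisfying assignments itself.

\section{Proof of Proposition~\ref{Prop_tail}}

In this section $\beta<\infty$.

\begin{lemma}\label{Lem_min}
The infimum of $\fB_{\alpha,\beta}$ is attained, and every minimiser is a fixed point.
\end{lemma}
\begin{proof}
For a star with $N$ clauses we have $e^{-\beta N}\le W\le2$. Hence $\fB_{\alpha,\beta}$ is continuous on the compact space of probability measures on $[0,1]$, and a minimiser $\pi$ exists. Let $\hat\pi=\BP_{\alpha,\beta}(\pi)$ and $\pi_t=(1-t)\pi+t\hat\pi$, and let $M_r,\hat M_r$ be the $r$-th moments of $\pi,\hat\pi$.

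The derivative of the mean of a Poisson functional equals the expected effect of adding one point, integrated against the derivative of the intensity. Therefore Fact~\ref{Fact_cavity} and the power series of the logarithm give, at $t=0$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\E\log W&=-\sum_kk(k-1)\alpha_k\sum_{r\ge1}\frac{\kappa^r}r\hat M_rM_r^{k-2}(\hat M_r-M_r),\\
\frac{\mathrm d}{\mathrm dt}\E\log W_k&=-k\sum_{r\ge1}\frac{\kappa^r}rM_r^{k-1}(\hat M_r-M_r).
\end{align*}
Consequently,
\[
0\le\frac{\mathrm d}{\mathrm dt}\fB_{\alpha,\beta}(\pi_t)\Big|_{t=0}=-\sum_kk(k-1)\alpha_k\sum_{r\ge1}\frac{\kappa^r}rM_r^{k-2}(\hat M_r-M_r)^2.
\]
As $\alpha_2>0$, all moments of $\pi$ and $\hat\pi$ agree. So $\pi=\hat\pi$, and in particular $\pi$ is concentrated on $(0,1)$.
\end{proof}

Let $\rho$ be any $(\alpha,\beta)$-fixed point. All its moments are finite because $u_a\le\beta$ in \eqref{eqBP}. For a clause $a$ of the star put $v_a=\max\{0,\min_{i\in a}\eta_i\}$. By \eqref{eqg} and \eqref{eqU},
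\begin{equation}\label{equv}
u_a\le g(v_a)\le v_a+e^{-v_a}.
\end{equation}
The expected number of clauses is $2\alpha_2+3\alpha_3\le4$. Since $\rho$ is symmetric, for $t\geq0$ the number of clauses with $v_a>t$ is Poisson with mean
\begin{equation}\label{eqrate}
2\alpha_2\frac{F(t)}2+3\alpha_3\frac{F(t)^2}4\le F(t)+bF(t)^2.
\end{equation}

\begin{lemma}\label{Lem_tight}
Let $F^*(t)$ be the supremum of $F(t)$ over all fixed points with $\alpha\le\asat$ and $\beta<\infty$. Then $F^*(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
If a star has at most $N$ clauses and all $v_a\le t$, then \eqref{eqBP} has absolute value at most $N(t+1)$. Using $b\le1/2$ we obtain
\[
F^*(N(t+1))\le\pr[\Po(4)>N]+1-\exp\big(-F^*(t)-F^*(t)^2/2\big).
\]
Letting $t\to\infty$ and then $N\to\infty$ shows that $x=\lim_tF^*(t)$ satisfies $x\le1-\exp(-x-x^2/2)$. Since $-\log(1-x)>x+x^2/2$ on $(0,1]$, we have $x=0$.
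\end{proof}

To get a rate we exploit the cancellation between the two largest messages.

\begin{lemma}\label{Lem_signs}
Let $1\le q\le2$, let $u_1\ge u_2\ge\dots\ge0$ have finitely many non-zero terms, and let $s_1,s_2,\dots$ be independent uniform signs. Then
\[
\E\Big|\sum_is_iu_i\Big|^q\le u_1^q+(q-1)u_2^q+\sum_{i\ge3}u_i^q.
\]
\end{lemma}
\begin{proof}
The binomial coefficients $\binom q{2j}$, $j\ge0$, are non-negative and sum to $2^{q-1}\le q$. Hence for $0\le z\le1$,
\[
\frac{(1+z)^q+(1-z)^q}2=\sum_{j\ge0}\binom q{2j}z^{2j}\le1+(q-1)z^2\le1+(q-1)z^q.
\]
This settles the case of two summands. It also shows that $\E|x+s_iy|^q\le|x|^q+|y|^q$ for all real $x,y$, so the other summands can be added one at a time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_tail}]
By Lemma~\ref{Lem_min} it remains to prove \eqref{eqtail} for fixed points. All constants below depend on $p$ only. Put $c=\min\{1,3b\}$ and $q=2-c$. Let $v_{(2)}$ be the second largest of the $v_a$, or zero if there are fewer than two clauses. The bound in Lemma~\ref{Lem_signs} is non-decreasing in each $u_i$, and $g(v)^q-v^q$ is non-negative and bounded on $[0,\infty)$. Thus \eqref{eqBP} and \eqref{equv} yield
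\[
\E|\eta|^q\le C_1+\E\Big[\sum_av_a^q-cv_{(2)}^q\Big].
\]
The function $y\mapsto y-c\,\pr[\Po(y)\ge2]$ has derivative $1-cye^{-y}>0$. Writing the moments as integrals of tails and using \eqref{eqrate}, we therefore obtain
\begin{equation}\label{eqG}
\int_0^\infty qt^{q-1}G(F(t))\dd t\le C_1,\qquad\text{where }G(x)=c\,\pr[\Po(x+bx^2)\ge2]-bx^2.
\end{equation}
The rearrangement is legitimate because $\E|\eta|^q<\infty$.

We have $\pr[\Po(y)\ge2]=y^2/2-y^3/3+O(y^4)$. If $b<1/2$, then $c>2b$ and $G(x)=(c/2-b)x^2+O(x^3)$; in this case set $r=2$. If $b=1/2$, then $c=1$ and $G(x)=x^3/6+O(x^4)$; set $r=3$. In both cases Lemma~\ref{Lem_tight} provides $t_0\ge1$ and $c_0>0$ such that $G(F(t))\ge c_0F(t)^r$ for all $t\ge t_0$. As $G\ge-1$ on $[0,1]$ and $F$ is non-increasing, \eqref{eqG} implies
\[
c_0F(t)^r(t^q-t_0^q)\le C_1+t_0^q\qquad(t\ge t_0).
\]
Hence $F(t)\le C_2t^{-q/r}$ for $t\ge2t_0$. If $b<1/2$ then $q/r=1-c/2\ge1-3b/2$, and if $b=1/2$ then $q/r=1/3>1-3b/2$. Since $F\le1$, we obtain \eqref{eqtail}.
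\end{proof}

\section{Proof of Proposition~\ref{Prop_unstable}}

Let $\rho$ be an $(\asat,\infty)$-fixed point. Recall that now $\alpha_2=1$ and $6\alpha_3=8b$.

\subsection{Two properties of critical fixed points}
We first remove the restriction to measures of the form $h\rho$.

\begin{lemma}\label{Lem_support}
If $Q(\xi)>0$ for some finite symmetric measure $\xi$, then $\rho$ is unstable.
\end{lemma}
\begin{proof}
Let $S$ be the support of $\rho$. With positive probability a star has no $3$-clauses and any prescribed numbers of $2$-clauses of the two signs. So by \eqref{eqBP}, $S$ contains the closed additive group generated by $g(S)$. As $0\in S$, this group contains $g(0)=\log2$. It therefore contains $-j\log2$ and $g(-j\log2)=\log(1+2^{-j})$ for all $j\ge1$. A closed subgroup with arbitrarily small positive elements is all of $\RR$, and thus $S=\RR$.

Taking for $h$ a suitably normalised even function concentrated near $\pm x$, we can now approximate $\delta_x+\delta_{-x}$ weakly by $h\rho$. By forming positive linear combinations, every finite symmetric measure is a weak limit of measures $h\rho$ with $h\ge0$ even, continuous and compactly supported. The quadratic form $Q$ has a bounded continuous kernel and is therefore weakly continuous. Hence $Q(h\rho)>0$ for one such $h$, and we can rescale so that $h\le1$.
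\end{proof}

\begin{lemma}\label{Lem_mean}
We have $\E|\eta|=\infty$.
\end{lemma}
\begin{proof}
By \eqref{eqBP} the characteristic function of $\rho$ is $\hat\rho=e^{-\Psi}$, where
\begin{equation}\label{eqPsi}
\Psi(\theta)=2\E[1-\cos(\theta g(\eta))]+3\alpha_3\E[1-\cos(\theta U(\eta,\eta'))].
\end{equation}
Let $A=g(\eta)$ and $B=g(-\eta)$. These are identically distributed, and \eqref{eqg} gives $A-B=\eta$ and $0<AB\le1$. Dropping the second term of \eqref{eqPsi}, we find
\begin{align*}
\frac{\Psi(\theta)^2}2\ge\Psi(\theta)-(1-\hat\rho(\theta))
&\ge\E\big[(1-\cos\theta A)+(1-\cos\theta B)-(1-\cos\theta(A-B))\big]\\
&=\E\big[(1-\cos\theta A)(1-\cos\theta B)+\sin\theta A\,\sin\theta B\big]\ge\E[\sin\theta A\,\sin\theta B].
\end{align*}
By dominated convergence the last expression is $(1+o(1))\theta^2\E[AB]$ as $\theta\to0$. Hence $\liminf_{\theta\to0}(1-\hat\rho(\theta))/|\theta|>0$. But a symmetric distribution with a finite first moment satisfies $1-\hat\rho(\theta)=o(|\theta|)$.
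\end{proof}

\subsection{The test measure}
For $\lambda>0$ let
\[
f(x)=e^{-\lambda|x|},\qquad\xi_\lambda(\mathrm dx)=f(x)\dd x,\qquad\Lambda(\lambda)=\int_0^\infty e^{-\lambda t}F(t)\dd t.
\]
In the rest of this section asymptotic notation refers to $\lambda\to0$ with $\rho$ fixed. Lemma~\ref{Lem_mean} and the monotonicity of $F$ give
\begin{equation}\label{eqLambda}
\Lambda(\lambda)\to\infty,\qquad\Lambda(2\lambda)=\frac12\int_0^\infty e^{-\lambda t}F(t/2)\dd t\ge\frac{\Lambda(\lambda)}2.
\end{equation}
The next lemma says that the $2$-clauses reproduce $\xi_\lambda$ up to a bounded error, while the $3$-clauses add mass of order $\Lambda(\lambda)$.

\begin{lemma}\label{Lem_nu}
The signed measure $\nu=T\xi_\lambda-\xi_\lambda$ has total variation $O(\Lambda(\lambda))$, and $\int f\dd\nu\ge(2b-o(1))\Lambda(\lambda)$.
\end{lemma}
\begin{proof}
Write $T\xi_\lambda=\zeta_2+\zeta_3$ according to the two terms of \eqref{eqT}. The substitution $u=g(x)$ has $\mathrm du=\psi(x)\dd x$, $\psi(x)=1-e^{-u}$ and $x=u+\log(1-e^{-u})$. So for $u>0$ the density of $\zeta_2$ at $\pm u$ equals $(1-e^{-u})f(u+\log(1-e^{-u}))$. Since $f\le1$ and $f$ is $\lambda$-Lipschitz, this differs from $f(u)$ by at most $e^{-u}+\lambda|\log(1-e^{-u})|$. Therefore $\zeta_2-\xi_\lambda$ has total variation $O(1)$.

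To deal with $\zeta_3$ we compute
\[
\partial_1U(x,y)=\psi(x)\,\frac{e^y}{1+e^x+e^y}.
\]
This is at most $\min\{1,e^x,e^{y-x}\}$, and for $0<x<y$ it is at least $1-e^{-x}-2e^{x-y}$. Integrating over the ranges $x\le0$, $x\ge y$ and $0<x<y$, we get for every $y\in\RR$
\[
\int_\RR\big|(\partial_1U(x,y))^2-\mathbf 1\{0<x<y\}\big|\dd x\le1+1+6=8.
\]
Since $\pr[\eta>x]=F(x)/2$ for $x>0$, the mass of $\zeta_3$ is $4b\Lambda(\lambda)+O(1)$. Further, for $x>0$ we have $0\le U(x,y)\le x+\log2$ and thus $f(U(x,y))\ge2^{-\lambda}f(x)$. Hence
\[
\int f\dd\zeta_3\ge8b\,2^{-\lambda}\int_0^\infty f(x)^2\,\E\big[(\partial_1U(x,\eta))^2\big]\dd x\ge4b\,2^{-\lambda}\Lambda(2\lambda)-O(1).
\]
The assertions follow from \eqref{eqLambda}.
\end{proof}

\begin{lemma}\label{Lem_Q}
We have $Q(\xi_\lambda)\ge\lambda\Lambda'(\lambda)+(2b-o(1))\Lambda(\lambda)$.
\end{lemma}
\begin{proof}
Write $\xi=\xi_\lambda$ and $\gamma=6K^2$. Since $\int K^2=\int_0^1z(1-z)\dd z=1/6$, the function $\gamma$ is an even probability density. The Fourier transform of the logistic density $K$ is $\pi\theta/\sinh(\pi\theta)>0$, and $\hat\gamma$ is a positive multiple of $\hat K*\hat K$. So $0\le\hat\gamma\le1$. Moreover, $0<\hat\rho\le1$ by \eqref{eqPsi}. Substituting $T\xi=\xi+\nu$ and using the symmetry of $\rho$, we obtain
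\begin{equation}\label{eqQ}
Q(\xi)=-[\xi,\xi-\rho*\xi]+[\nu,2\rho*\xi-\xi]+[\nu,\rho*\nu].
\end{equation}

The last term equals $(2\pi)^{-1}\int\hat\gamma\hat\rho|\hat\nu|^2$ and is non-negative. For the first term, note that $(f*f)(t)=(|t|+1/\lambda)e^{-\lambda|t|}$. Fourier inversion gives
\begin{align*}
[\xi,\xi-\rho*\xi]=\frac1{2\pi}\int\hat\gamma\,(1-\hat\rho)\,\hat f^2\le\frac1{2\pi}\int(1-\hat\rho)\,\hat f^2
&=\E\big[(f*f)(0)-(f*f)(\eta)\big]\\
&=\int_0^\infty\lambda te^{-\lambda t}F(t)\dd t=-\lambda\Lambda'(\lambda).
\end{align*}
The middle term of \eqref{eqQ} equals $\int(2\gamma*\rho*f-\gamma*f)\dd\nu$. Because $|f(x+y)-f(x)|\le\min\{1,\lambda|y|\}$, both $\gamma*\rho*f-f$ and $\gamma*f-f$ tend to zero uniformly. By Lemma~\ref{Lem_nu} the middle term is thus $\int f\dd\nu+o(\Lambda(\lambda))\ge(2b-o(1))\Lambda(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_unstable}]
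Suppose that $\rho$ is not unstable. Then $Q(\xi_\lambda)\le0$ for all $\lambda$ by Lemma~\ref{Lem_support}. As $b>0$, Lemma~\ref{Lem_Q} yields $\lambda_0>0$ such that $-\lambda\Lambda'(\lambda)\ge\frac74b\Lambda(\lambda)$ for $\lambda\le\lambda_0$. Integration gives
\[
\Lambda(\lambda)\ge\Lambda(\lambda_0)(\lambda_0/\lambda)^{7b/4}\qquad(0<\lambda\le\lambda_0).
\]
But \eqref{eqtail} implies $\Lambda(\lambda)\le C\,\Gamma(3b/2)\lambda^{-3b/2}$. These bounds are incompatible for small $\lambda$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_gain}}

\subsection{The interpolation bound}
We now let the slot values depend on two sources of randomness. Suppose that $\mu_i=\mu(\chi_i,\omega_i)$, where $\mu$ is a measurable function with values in $[0,1]$, the marks $\chi_i$ are i.i.d., and the $\omega_i$ are independent uniform signs. We write $\E_\omega$ for the average over the signs $\omega_i$ only.

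\begin{lemma}[cf.\ \cite{FL,PT}]\label{Lem_interpolation}
For $\beta<\infty$ and $0<m\le1$,
\[
\phi(\alpha,\beta)\le\frac1m\E\log\E_\omega[W^m]-\sum_k\frac{(k-1)\alpha_k}m\E\log\E_\omega[W_k^m].
\]
\end{lemma}
\begin{proof}
We may assume that the literals of a clause are drawn independently from all $2n$ literals. Indeed, this affects $O(1)$ clauses in expectation and thus changes $\E\log Z_\beta$ by $O(1)$.

Consider generalised clauses whose entries are random literals or fresh slots. Under an assignment a literal has value $1$ if it is false and $0$ otherwise, while slot $i$ has value $\mu_i$. The weight of a clause is one minus $\kappa$ times the product of the values of its entries. For $t\in[0,1]$ and $k=2,3$ take, independently,
\begin{itemize}
\item $\Po(t\alpha_kn)$ clauses with $k$ literals,
\item $\Po((1-t)k\alpha_kn)$ clauses with one literal and $k-1$ slots,
\item $\Po(t(k-1)\alpha_kn)$ clauses with $k$ slots.
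\end{itemize}
Let $\mathcal Z_t$ be the sum over all assignments of the product of all weights, and let $\varphi(t)=(mn)^{-1}\E\log\E_\omega[\mathcal Z_t^m]$. At $t=0$ the system consists of $n$ independent stars, and at $t=1$ the clauses of the third kind factor out. Thus
\[
\varphi(0)=\frac1m\E\log\E_\omega[W^m],\qquad\varphi(1)=\frac1n\E\log Z_\beta(\PHI)+\sum_k\frac{(k-1)\alpha_k}m\E\log\E_\omega[W_k^m].
\]
It suffices to show that $\varphi'\le0$. We have $m\varphi'(t)=\sum_k\alpha_k(\Delta_{k,k}-k\Delta_{k,1}+(k-1)\Delta_{k,0})$, where $\Delta_{k,l}$ is the expected change of $\log\E_\omega[\mathcal Z_t^m]$ upon adding a clause with $l$ literals and $k-l$ slots.

Adding the clause multiplies $\mathcal Z_t$ by $1-\kappa X$, where $X\in[0,1]$ is the Boltzmann average of the product of its values. Let $\E_*$ average over the old signs $\omega_i$ with weights proportional to $\mathcal Z_t^m$, and over the new ones uniformly. As $m\le1$, we can write $(1-\kappa X)^m=1-\sum_{r\ge1}c_rX^r$ with $c_r\ge0$ and $\sum_rc_r<1$. Therefore
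\[
\Delta_{k,l}=\E\log\Big(1-\sum_rc_r\E_*[X^r]\Big)=-\sum_{j\ge1}\frac1j\sum_{r_1,\dots,r_j\ge1}c_{r_1}\cdots c_{r_j}\,\E\prod_{i=1}^j\E_*[X^{r_i}].
\]
Fix $r_1,\dots,r_j$. Draw $j$ independent copies of the old signs from the weighted distribution, and given the $i$-th copy draw $r_i$ independent assignments from the corresponding Boltzmann distribution. Let $x\ge0$ be the fraction of the $2n$ literals that are false under all these assignments, and let $y=\E\prod_{i=1}^j\E_\omega[\mu_1^{r_i}]\ge0$. The entries of the new clause are independent, so $\E\prod_i\E_*[X^{r_i}]=\E[x^l]y^{k-l}$. Since $x^k-kxy^{k-1}+(k-1)y^k\ge0$, we conclude that $\varphi'\le0$.
\end{proof}

\subsection{The perturbation}
Let $h$ witness the instability of $\rho$, and let $0<\eps,\tau\le1/2$. Give each slot $i$ a field $\eta_i$ and declare it \emph{active} with probability $\eps$, all independently. Set
\[
\mu_i=\psi(\eta_i)+\mathbf 1\{i\text{ is active}\}\,\tau\omega_iK(\eta_i)\sqrt{h(\eta_i)}\in(0,1).
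\]
Since $W$ and $W_k$ are multilinear in the $\mu_i$, the averages $\bar W=\E_\omega W$ and $\bar W_k=\E_\omega W_k$ are their values at $\mu_i=\psi(\eta_i)$. These are positive even if $\beta=\infty$. For fields drawn from a distribution $\rho'$ on $\RR$, define
\[
D(m;\alpha,\beta,\rho')=\frac1m\E\log\E_\omega\big[(W/\bar W)^m\big]-\sum_k\frac{(k-1)\alpha_k}m\E\log\E_\omega\big[(W_k/\bar W_k)^m\big].
\]
For $\beta<\infty$ and $0<m\le1$, Lemma~\ref{Lem_interpolation} reads
\begin{equation}\label{eqD}
\phi(\alpha,\beta)-\fB_{\alpha,\beta}(\rho')\le D(m;\alpha,\beta,\rho').
\end{equation}

By multilinearity, $W=\sum_zw(z)\prod_i\mu_i^{z_i}(1-\mu_i)^{1-z_i}$. Here $z$ ranges over $\{0,1\}$-vectors indexed by the slots, and $w(z)\ge0$ is the value of $W$ at $z$. Let $\langle\,\cdot\,\rangle$ be the average over $z$ with weights proportional to $w(z)\exp(\sum_iz_i\eta_i)$. If $A$ is the set of active slots, then $W/\bar W$ equals
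\begin{equation}\label{eqY}
Y_A=\Big\langle\prod_{i\in A}\Big(1+\tau\omega_i\sqrt{h(\eta_i)}\,\big(z_i-\psi(\eta_i)\big)\Big)\Big\rangle\in\big[2^{-|A|},2^{|A|}\big].
\end{equation}
Put
\[
J(A)=\E_\omega[Y_A\log Y_A],\qquad I_{ij}=J(\{i,j\})-J(\{i\})-J(\{j\}).
\]
The representation \eqref{eqY}, these definitions and the next lemma apply equally to $W_k$.

\begin{lemma}\label{Lem_pair}
For distinct slots $i,j$ we have, with an absolute implied constant,
\[
I_{ij}=\frac{\tau^4}2h(\eta_i)h(\eta_j)\Big(\frac{\partial^2\log\bar W}{\partial\eta_i\partial\eta_j}\Big)^2+O(\tau^5).
\]
\end{lemma}
\begin{proof}
Averaging $Y_{\{i,j\}}$ over $\omega_j$ gives $Y_{\{i\}}$, and vice versa. So $I_{ij}=\E_\omega[Y_{\{i,j\}}\log(Y_{\{i,j\}}/P)]$ with $P=Y_{\{i\}}Y_{\{j\}}=1+O(\tau)$. By \eqref{eqY},
\[
R:=Y_{\{i,j\}}-P=\tau^2\omega_i\omega_j\sqrt{h(\eta_i)h(\eta_j)}\,\big(\langle z_iz_j\rangle-\langle z_i\rangle\langle z_j\rangle\big).
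\]
The covariance on the right is bounded by one and equals the mixed derivative in the statement. Finally, $(P+R)\log(1+R/P)=R+R^2/(2P)+O(|R|^3)$ and $\E_\omega R=0$.
\end{proof}

\begin{lemma}\label{Lem_D}
There are $\eps,\tau\in(0,1/2]$ and $m\in(0,1)$ such that $D(m;\asat,\infty,\rho)<0$.
\end{lemma}
\begin{proof}
Abbreviate $D(m)=D(m;\asat,\infty,\rho)$. Since $D(1)=0$, it is enough to achieve $D'(1)>0$. The number $N$ of slots of a star has all exponential moments, so \eqref{eqY} lets us differentiate under the expectation. Marking quantities that belong to $W_k$ with a superscript $(k)$, we obtain
\[
D'(1)=\E J(A)-\sum_k(k-1)\alpha_k\E J^{(k)}(A).
\]
Given the star and the fields, the mean of $J(A)$ over the active set is
\[
\sum_B\eps^{|B|}\sum_{A\subseteq B}(-1)^{|B\setminus A|}J(A)=\eps\sum_iJ(\{i\})+\eps^2\sum_{i<j}I_{ij}+O(\eps^3N3^N),
\]
and likewise for $W_k$. Hence $D'(1)=\eps S_1+\eps^2S_2+O(\eps^3)$, where
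\[
S_1=\E\sum_iJ(\{i\})-\sum_kk(k-1)\alpha_k\E J^{(k)}(\{1\}),\qquad
S_2=\E\sum_{i<j}I_{ij}-\sum_k(k-1)\binom k2\alpha_k\E I^{(k)}_{12}.
\]

First consider sets $A$ of slots inside a single $k$-clause of the star. By the Mecke equation we may regard this clause as being added, at rate $k\alpha_k$, to an independent star. By Fact~\ref{Fact_cavity}, $W$ then equals $1-\mu_0\mu_1\cdots\mu_{k-1}$ up to a factor that does not depend on the slots of the clause. Because $\rho$ is a fixed point, the field of $\mu_0$ has distribution $\rho$. So $J(A)$ is distributed as $J^{(k)}(A)$.

It follows that $S_1=0$. It also follows that pairs of slots within one clause contribute $\sum_kk\binom{k-1}2\alpha_k\E I_{12}^{(k)}$ to $S_2$. Thus
\begin{equation}\label{eqS2}
S_2=\E\sum_{\substack{i<j\\\text{in different clauses}}}I_{ij}-\frac12\sum_kk(k-1)\alpha_k\E I_{12}^{(k)}.
\end{equation}

We evaluate both terms by Lemma~\ref{Lem_pair}. Let $\xi=h\rho$. With unperturbed slot values, $\log\bar W=\log\Pi^-+g(-\sum_as_au_a)$, and $\log\Pi^-$ is a sum of terms that involve one clause each. So for slots $i\in a$ and $j\in a'$ with $a\ne a'$,
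\[
\Big(\frac{\partial^2\log\bar W}{\partial\eta_i\partial\eta_j}\Big)^2=K(\eta_*-s_au_a-s_{a'}u_{a'})^2\Big(\frac{\partial u_a}{\partial\eta_i}\Big)^2\Big(\frac{\partial u_{a'}}{\partial\eta_j}\Big)^2,
\]
where $\eta_*$ is the contribution of the other clauses to \eqref{eqBP}. In the bivariate Mecke equation $\eta_*$ is independent of $a,a'$ and has distribution $\rho$. Slots of $k$-clauses occur at rate $k(k-1)\alpha_k$, which is the coefficient in \eqref{eqT}. As the pairs are unordered, the first term of \eqref{eqS2} is
\[
\frac12\cdot\frac{\tau^4}2\cdot\frac{[T\xi,\rho*T\xi]}6+O(\tau^5).
\]
For the second term, call the fields $\eta_0,\dots,\eta_{k-1}$ and let $u=U(\eta_1,\dots,\eta_{k-1})$. Then $\log\bar W_k=g(\eta_0-u)-g(\eta_0)$, whose mixed derivative with respect to $\eta_0,\eta_1$ is $-K(\eta_0-u)\,\partial u/\partial\eta_1$. Applying \eqref{eqT} to the even function $u\mapsto\int K(x-u)^2\xi(\mathrm dx)$ gives
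\[
\frac12\sum_kk(k-1)\alpha_k\E I_{12}^{(k)}=\frac12\cdot\frac{\tau^4}2\cdot\frac{[T\xi,\xi]}6+O(\tau^5).
\]
Altogether $S_2=\tau^4Q(h\rho)/24+O(\tau^5)$. We choose $\tau$ so small that $S_2>0$, and then $\eps$ so small that $D'(1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_gain}]
Fix $\eps,\tau,m$ as in Lemma~\ref{Lem_D}. Given the clauses of the star and the active set, the integrands that define $D$ are continuous in $\kappa\in[0,1]$ and the fields. By \eqref{eqY} they are bounded by a constant times the number of slots. Hence $D(m;\alpha^{(j)},\beta_j,\rho_j)\to D(m;\asat,\infty,\rho)<0$, and the assertion follows from \eqref{eqD}.
\end{proof}

\section{Proof of Proposition~\ref{Prop_ASS}}

Lemma~\ref{Lem_interpolation} with $m=1$ shows that $\phi(\alpha,\beta)\le\fB^*_{\alpha,\beta}$. For the lower bound we use the scheme of \cite{ASS}. Let $\PHI'$ be a random formula on $n$ variables with $\Po(\alpha_k(n+1-k))$ clauses of length $k$. Adding $\Po((k-1)\alpha_k)$ random $k$-clauses for $k=2,3$ produces a copy of $\PHI_n$. Adding instead the variable $x_{n+1}$ and $\Po(k\alpha_k)$ random $k$-clauses that contain it produces a copy of $\PHI_{n+1}$. The total variation distance between $\PHI'$ and $\PHI_n$ tends to zero, so $\PHI'$ satisfies \eqref{eqRS} as well.

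Pairwise decorrelation extends to any bounded number of variables (cf.\ \cite{BC}). To see this, let $\langle\,\cdot\,\rangle$ now denote the Boltzmann average for $\PHI'$. Put $\bar\sigma_i=\sigma_i-\langle\sigma_i\rangle$, and for two independent samples let $R=n^{-1}\sum_i\bar\sigma_i\bar\sigma_i'$. Then $|R|\le4$, and \eqref{eqRS} implies $\E\langle R^2\rangle\to0$. So for every $j\ge2$,
\[
n^{-j}\sum_{i_1,\dots,i_j}\E\langle\bar\sigma_{i_1}\cdots\bar\sigma_{i_j}\rangle^2=\E\langle R^j\rangle\le4^{j-2}\E\langle R^2\rangle\to0.
\]
Thus the joint distribution of boundedly many random literals is within $o(1)$ of the product of their marginals, in probability.

Let $\pi'$ be the empirical distribution, over the $2n$ literals, of the probability of being false under $\mu_{\PHI',\beta}$. The entries that the new clauses have among these literals can be coupled with independent uniform literals so that they agree w.h.p. Hence $Z_\beta(\PHI_{n+1})/Z_\beta(\PHI')=W+o(1)$ in probability, with slot values drawn from $\pi'$. Similarly, $Z_\beta(\PHI_n)/Z_\beta(\PHI')$ is within $o(1)$ of a product with one factor $W_k$ for each new $k$-clause. When $N$ clauses are added, all these quantities lie in $[e^{-\beta N},2]$. We may therefore take logarithms and expectations, and we obtain
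\[
\E\log Z_\beta(\PHI_{n+1})-\E\log Z_\beta(\PHI_n)=\E\,\fB_{\alpha,\beta}(\pi')+o(1)\ge\fB^*_{\alpha,\beta}+o(1).
\]
Summing over $n$ completes the proof.\qed

\section{Proof of Theorem~\ref{Thm_low}}\label{Sec_low}

In this section we assume that $\vartheta=\alpha_2+3\alpha_3=(1+2p)\alpha<1$. The bounded-depth neighbourhoods of a variable of $\PHI$ converge in distribution to those of the following Galton--Watson formula. The root variable is the centre of a star, and each slot holds a new variable, which is the centre of an independent star, and so on. By renaming literals we may assume that each new variable occurs positively in its slot.

\begin{lemma}\label{Lem_unique}
For every $\beta<\infty$ we have $n^{-1}\E\log Z_\beta(\PHI)\to\fB^*_{\alpha,\beta}$.
\end{lemma}
\begin{proof}
We adapt the extremal boundary argument of \cite{2SAT}. Let $\eta_\ell^+$ and $\eta_\ell^-$ be the largest and the smallest value of the field of the root, over all assignments to the variables of generation $\ell$. For $\ell\ge1$ both are integrable. Since $U_\beta$ is increasing and the subtrees are disjoint, \eqref{eqBP} gives
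\[
\eta_{\ell+1}^\pm=\sum_{a:s_a=-1}U_\beta\big((\eta^\pm_{\ell,i})_{i\in a}\big)-\sum_{a:s_a=1}U_\beta\big((\eta^\mp_{\ell,i})_{i\in a}\big),
\]
where the pairs $(\eta^+_{\ell,i},\eta^-_{\ell,i})$ are independent copies of $(\eta^+_\ell,\eta^-_\ell)$. By the symmetry of the signs, $\eta_\ell^-$ is distributed as $-\eta_\ell^+$. So \eqref{eqU} and \eqref{eqg} yield
\[
\E[\eta^+_{\ell+1}-\eta^-_{\ell+1}]\le(2\alpha_2+6\alpha_3)\E[g(\eta_\ell^+)-g(\eta_\ell^-)]=2\vartheta\,\E[\eta_\ell^+]=\vartheta\,\E[\eta^+_\ell-\eta^-_\ell].
\]
Hence $\E[\eta_\ell^+-\eta_\ell^-]\to0$. For fixed $\ell$, w.h.p.\ the first $\ell$ generations around $x_1$ in $\PHI$ form a tree that avoids $x_2$. In that case the probability that $x_1$ is false lies in $[\psi(\eta_\ell^-),\psi(\eta_\ell^+)]$, whether or not we condition on $x_2$. This proves \eqref{eqRS}, and Proposition~\ref{Prop_ASS} applies.
\end{proof}

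\begin{lemma}\label{Lem_limit}
We have $\phi_\infty(\alpha)=\fB^*_{\alpha,\infty}$.
\end{lemma}
\begin{proof}
Lemma~\ref{Lem_unique} and \eqref{eqBlim} give $\phi_\infty(\alpha)=\lim_\beta\fB^*_{\alpha,\beta}\le\fB^*_{\alpha,\infty}$. For the converse let $\rho_\beta$ minimise $\fB_{\alpha,\beta}$. It is a fixed point with a finite mean, so
\[
\E|\eta|\le\E\sum_au_a\le(2\alpha_2+3\alpha_3)\E g(\eta)\le\vartheta\,\E|\eta|+2.
\]
Thus $\E|\eta|$ and $\E\sum_au_a$ are bounded uniformly in $\beta$. In particular, $\rho_\beta$ converges weakly to some $\rho$ on $\RR$ along a sequence $\beta\to\infty$. Moreover,
\[
|\log W|\le\log2+\min\{-\log\Pi^+,-\log\Pi^-\},\qquad|\log W_k|\le\min\{g(\eta_1),g(\eta_2)\}.
\]
For i.i.d.\ $X,X'\ge0$ we have $\E[\min\{X,X'\}^2]\le(\E X)^2$. So $\log W$ and $\log W_k$ have uniformly bounded second moments. Consequently $\rho$ is admissible, and $\fB^*_{\alpha,\beta}\to\fB_{\alpha,\infty}(\rho)\ge\fB^*_{\alpha,\infty}$ along the sequence.
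\end{proof}

It remains to turn almost satisfying assignments into satisfying ones. Form a digraph on the literals with an arc $\neg l\to l'$ whenever $l,l'$ are distinct literals of a common clause. For a set $A$ of literals let $\mathcal R(A)\supseteq A$ be the set of literals that can be reached from $A$.

\begin{lemma}\label{Lem_reach}
For every $\eps>0$ there is $L$ such that for large $n$, with probability at least $1-\eps$, all sets $A$ satisfy $|\mathcal R(A)|\le L|A|+\eps n$.
\end{lemma}
\begin{proof}
Consecutive arcs of a directed path come from different clauses. So in the Galton--Watson formula a directed path makes finitely many steps towards the root, then at most one step between slots of the same clause, and afterwards only moves away from the root. The paths that move away from the root form a branching process with mean $\alpha_2+2\cdot3\alpha_3/2=\vartheta<1$. Hence almost surely every literal has finitely many descendants in the digraph. It also has finitely many ancestors, as these are the negations of the descendants of its negation.

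Call a literal \emph{good} if it has at most $L$ ancestors, each of which has at most $L$ descendants; a literal counts as its own ancestor and descendant. This is a property of a bounded neighbourhood. For large $L$ and $n$, the expected number of literals of $\PHI$ that are not good is therefore at most $\eps^2n$. By Markov's inequality there are at most $\eps n$ of them with probability at least $1-\eps$. Finally, each good literal in $\mathcal R(A)$ descends from an element of $A$ that has at most $L$ descendants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_low}]
The upper bound follows from \eqref{equpper} and Lemma~\ref{Lem_limit}. For the lower bound fix $0<\eps<1/4$. With probability at least $1-\eps-o(1)$, the conclusion of Lemma~\ref{Lem_reach} holds and $\PHI$ has a satisfying assignment $\sigma^*$. Let $\sigma$ be an assignment with $H(\sigma)\le\eps n/(3L)$, and let $A$ consist of the literals of the clauses that $\sigma$ violates. Obtain $\sigma'$ from $\sigma$ by setting to true every literal of $\mathcal R(A)$ that is true under $\sigma^*$. This changes at most $2\eps n$ variables.

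We claim that $\sigma'$ satisfies $\PHI$. Consider a clause and a literal $l'$ of it that is true under $\sigma^*$. If $\sigma$ violates the clause, then $l'\in A$. Otherwise the clause has a literal $l$ that is true under $\sigma$. Either $l$ remains true, or $\neg l$ belongs to $\mathcal R(A)$ and is true under $\sigma^*$. In the latter case $l\ne l'$, and so $l'\in\mathcal R(A)$. The claim follows.

Let $\mathcal H$ be the binary entropy function and take $\beta=3L/\eps$. Then
\[
Z_\beta(\PHI)\le Z(\PHI)\sum_{i\le2\eps n}\binom ni+2^ne^{-n}\le2Z(\PHI)e^{n\mathcal H(2\eps)}.
\]
By Lemma~\ref{Lem_unique} and \eqref{eqvar}, $n^{-1}\log Z_\beta(\PHI)$ converges in probability to $\phi(\alpha,\beta)\ge\phi_\infty(\alpha)$. Hence $n^{-1}\log Z(\PHI)\ge\phi_\infty(\alpha)-\mathcal H(2\eps)-\eps$ with probability at least $1-\eps-o(1)$. Letting $\eps\to0$ and using Lemma~\ref{Lem_limit} completes the proof.
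\end{proof}

\end{document}
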